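\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage{enumerate}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\cI}{\mathcal{I}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\co}{\operatorname{co}}

\title{A short proof of the almost-additive mean ergodic theorem\\ for amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short, self-contained proof of Pogorzelski's mean ergodic theorem for Banach space valued, almost-additive set functions on unimodular amenable groups. Quasi-tilings and decomposition towers are not needed. Instead, we remove a small, fixed portion of a F{\o}lner set by translates of a single tile and show that this contracts the diameter of the set of normalized values. The argument also shows that the tiling-admissibility of the boundary term can be dropped from the hypotheses.
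\end{abstract}

\section{Introduction}

Many quantities in ergodic theory and spectral theory, such as eigenvalue counting functions, are additive in the underlying region up to an error carried by the boundary. They are modelled by almost-additive maps $F$ from subsets of a group $G$ to a Banach space, and the basic question is whether $F(U_j)/|U_j|$ converges in norm along F{\o}lner sequences $(U_j)$. Under assumptions on pattern frequencies, this was shown for $\ZZ^d$ in \cite{LMV08}, for amenable groups with suitable exact tilings in \cite{LSV11}, and for all countable amenable groups in \cite{PS16}. For equivariant maps on unimodular amenable groups, discrete or not, the answer is the mean ergodic theorem of {\sc Pogorzelski}, cf.\@ \cite[Theorem~5.7]{Pog13}. Its proof covers almost all of $U_j$ by the many-scale quasi-tilings of {\sc Ornstein} and {\sc Weiss} \cite{OW87}. To make the tile centers equidistributed, it constructs uniform families of quasi-tilings, and then towers of such families. More recently, {\sc Brice\~no} and {\sc Iommi} \cite{BI25} have reduced a version of the theorem to the additive case when $G$ is countable and residually finite.

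In this paper we prove the whole of Pogorzelski's theorem, as Theorem~\ref{thm:main}, without these constructions. Let $d$ be the asymptotic diameter of the set of values $f(U)=F(U)/|U|$ as $U$ becomes more and more invariant. We remove from $U$ almost disjoint translates $Qg_i$ of one tile $Q$, taking away only a small portion $t$ of the volume. The remainder $R$ is again almost invariant, and
\[
f(U)\approx(1-t)\,f(R)+t\cdot\big(\text{mean of the } f(Qg_i)\big).
\]
To bound $\|f(U)-f(V)\|$, it is enough to test against one linear functional. Hence the centers $g_i$ need not be equidistributed. It suffices to take them from the set where this functional, evaluated at $f(Qg)$, is not much above its average. By the classical mean ergodic theorem, that average is almost the same for $U$ and $V$. In essence, this gives $d\le(1-t)d+td/2$, and so $d=0$.

Several ingredients are known. The selection of almost disjoint translates by averaging is the first step of the Ornstein--Weiss construction, see \cite[Section~I.2]{OW87} and the account of Gromov's argument in \cite{Kri07}. The idea of covering a fixed portion by good tiles and estimating the rest by the extremal value occurs in the uniform subadditive theorems of {\sc Damanik} and {\sc Lenz} \cite{DL01,Len02}. The closest argument we know of is due to {\sc Qu}, {\sc Liang} and {\sc Zhang} \cite[proof of Theorem~1.4]{QLZ26}. They apply this idea to a real-valued subadditive function on a countable amenable group in order to identify a limit whose existence comes from quasi-tilings. Here, the removal step is applied to a diameter and produces the limit itself. Section~\ref{sec:met} is the classical argument of {\sc Eberlein} \cite{Ebe49}, see also \cite{Gre73}. Our proof quotes only basic measure theory and the Hahn--Banach theorem.

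The paper is organized as follows. Section~\ref{sec:prelim} fixes the notation. Section~\ref{sec:tiling} contains the only geometric lemma, and Section~\ref{sec:met} treats ordinary ergodic averages. The main theorem is stated and proven in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

Let $G$ be a locally compact, second countable, unimodular Hausdorff group. We write $|E|$ for the Haar measure of $E$ and $\cF(G)$ for the collection of precompact Borel sets.

\begin{Definition}
For compact sets $K,E\subseteq G$, the \emph{$K$-boundary} of $E$ is the Borel set
\[
\partial_K E:=\{x\in G \mid Kx \text{ meets both } E \text{ and } G\setminus E\}.
\]
A sequence $(U_j)$ of compact sets of positive measure is a \emph{strong F{\o}lner sequence} if $|\partial_K U_j|/|U_j|\to0$ for every compact $K$.
\end{Definition}

We assume that $G$ is amenable, in the form that it has a strong F{\o}lner sequence. Clearly, $\partial_KE$ increases with $K$, and $\partial_K(Eg)=(\partial_KE)g$. If $K$ is symmetric and contains the identity, then
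\begin{equation}\label{eq:bd}
KE\subseteq E\cup\partial_KE,\qquad hE\,\triangle\,E\subseteq\partial_KE\quad(h\in K).
\end{equation}

Fix compact symmetric neighbourhoods $K_m$ of the identity with $K_m^2\subseteq K_{m+1}$ and $\bigcup_mK_m=G$. Every compact set lies in some $K_m$. Put
\[
\cI_m:=\{E\subseteq G\text{ compact}\mid |\partial_{K_m}E|<|E|/m\},\qquad m\in\NN.
\]
The classes $\cI_m$ decrease with $m$ and are invariant under right translations. A sequence of compact sets of positive measure is a strong F{\o}lner sequence if and only if it eventually lies in each $\cI_m$. In particular, no $\cI_m$ is empty. By \eqref{eq:bd},
\begin{equation}\label{eq:large}
|K_m|\le|K_mE|\le2|E|\qquad(E\in\cI_m).
\end{equation}
If $G$ is non-compact, then $|K_m|\to\infty$. If $G$ is compact, then $K_m=G$ and $\cI_m=\{G\}$ for large $m$.

\section{A partial tiling lemma}\label{sec:tiling}

The next lemma removes a portion $t$ of a F{\o}lner set by translates of one tile, with centers in a prescribed set $B$. The point is that the lower bound for $t$ does not depend on $m$, which measures the invariance of the remainder.

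\begin{Lemma}\label{lem:tiling}
Let $G$ be non-compact, let $l\le m$ be positive integers and put $\delta:=1/(4l)$. Then there is $Q\in\cI_m$ such that the following holds for all sufficiently large $k$. For every $U\in\cI_k$ and every Borel set $B\subseteq U$ with $|B|\ge|U|/l$, there are $g_1,\dots,g_n\in B$ and pairwise disjoint compact sets $P_1,\dots,P_n,R\subseteq U$ such that
\begin{enumerate}[(i)]
\item the number $t:=n|Q|/|U|$ satisfies $\delta^2\le t\le2\delta^2$,
\item $P_i\subseteq Qg_i$, \ $|P_i|\ge(1-\delta)|Q|$ \ and \ $P_i\in\cI_l$ \ for $1\le i\le n$,
\item $\big||R|-(1-t)|U|\big|\le\delta t|U|$ \ and \ $R\in\cI_m$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $L:=K_m$ and take any $Q\in\cI_{4m}$. Then
\[
|\partial_{L^2}Q|<|Q|/(4m)\le\delta|Q|,\qquad |L^2Q|\le(1+\delta)|Q|.
\]
The set $O:=\operatorname{int}(L)\,Q$ is open, and $Q\subseteq O\subseteq LQ$. Let $k\ge4m$ be so large that $Q\subseteq K_k$ and $|K_k|\ge2|Q|/\delta^2$. Given $U$ and $B$, we have $|Q|\le\delta^2|U|$ by \eqref{eq:large}, so $n:=\lceil\delta^2|U|/|Q|\rceil$ satisfies (i). The set $B':=B\setminus\partial_{K_k}U$ has measure at least $3\delta|U|$, and $Qg\subseteq U$ for all $g\in B'$.

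Suppose that $i\le n$ and that $g_1,\dots,g_{i-1}$ have been chosen. The set $W_i:=\bigcup_{j<i}L^2Qg_j$ has measure at most $2(n-1)|Q|\le2\delta^2|U|$. By unimodularity and Fubini's theorem,
\[
\int_{B'}|Qg\cap W_i|\,dg\le\int_Q\int_G\one_{W_i}(qg)\,dg\,dq=|Q|\,|W_i|<\delta|Q|\,|B'|.
\]
So we can choose $g_i\in B'$ with $|Qg_i\cap W_i|\le\delta|Q|$. Now define
\[
P_i:=Qg_i\setminus\bigcup_{j<i}Og_j,\qquad R:=U\setminus\bigcup_{j\le n}Og_j.
\]
These are pairwise disjoint compact subsets of $U$.

For (ii), note that $P_i\supseteq Qg_i\setminus W_i$, so $|P_i|\ge(1-\delta)|Q|$. If $x\in\partial_LP_i\setminus\partial_L(Qg_i)$, then $Lx$ lies in $Qg_i$ and meets some $Og_j$ with $j<i$. Thus $x\in Qg_i\cap W_i$. It follows that $|\partial_LP_i|<2\delta|Q|\le|P_i|/l$, and hence $P_i\in\cI_l$.

For (iii), the inequalities $\sum_i|P_i|\le|U|-|R|\le n|O|$ give the estimate for $|R|$. In particular, $|R|\ge|U|/2$. If $x\in\partial_LR\setminus\partial_LU$, then $Lx$ lies in $U$ and meets some $Og_j$. So $L^2x$ meets $Qg_j$. As it also meets $R$, we get $x\in\partial_{L^2}(Qg_j)$. Therefore,
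\[
|\partial_LR|<\frac{|U|}{k}+\frac{n|Q|}{4m}\le\frac{|U|}{2m}\le\frac{|R|}{m}.\qedhere
\]
\end{proof}

\section{Mean ergodicity of a single orbit}\label{sec:met}

Let $Z$ be a Banach space. We regard it as a real space; in the complex case this changes neither the weak topology nor weak measurability.

\begin{Definition}
A \emph{uniformly bounded, weakly measurable action} of $G$ on $Z$ is a representation $g\mapsto T_g$ by linear operators such that $M:=\sup_g\|T_g\|<\infty$ and $g\mapsto\varphi(T_gz)$ is Borel measurable for all $z\in Z$ and $\varphi\in Z^*$.
\end{Definition}

Integrals are taken in the weak sense. The mean of a weakly measurable function with values in a convex, weakly compact set $D\subseteq Z$ is at first an element of $Z^{**}$. By the separation theorem it lies in the weak$^*$ closure of $D$, which is $D$ itself. We write
\[
A_Uz:=|U|^{-1}\int_UT_{g^{-1}}z\,dg.
\]

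\begin{Lemma}\label{lem:met}
Let $z\in Z$ and suppose that $D:=\overline{\co}\{T_gz\mid g\in G\}$ is weakly compact. Then there is $s\in D$ with
\[
\lim_{k\to\infty}\ \sup_{U\in\cI_k}\|A_Uz-s\|=0.
\]
\end{Lemma}

\begin{proof}
For $U\in\cI_k$ and $h\in K_k$, a change of variables and \eqref{eq:bd} give
\[
\|A_UT_hz-A_Uz\|\le M\|z\|/k,\qquad\Big\|(T_h-I)\,|U|^{-1}\int_UT_gz\,dg\Big\|\le M\|z\|/k.
\]
Pick one $U_k\in\cI_k$ for each $k$, and let $s\in D$ be a weak cluster point of $|U_k|^{-1}\int_{U_k}T_gz\,dg$. By the second inequality, $s$ is fixed by every $T_h$. Given $\rho>0$, choose a convex combination $y$ of finitely many $T_hz$ with $\|y-s\|\le\rho$. Once $K_k$ contains these $h$, the first inequality yields
\[
\|A_Uz-s\|\le\|A_Uz-A_Uy\|+\|A_Uy-A_Us\|\le M\|z\|/k+M\rho\qquad(U\in\cI_k).\qedhere
\]
\end{proof}

\section{The mean ergodic theorem for set functions}\label{sec:main}

We now turn to almost-additive functions. Of the conditions imposed on boundary terms in \cite[Section~5]{Pog13}, we keep only the following two.

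\begin{Definition}\label{def:bt}
A map $b:\cF(G)\to[0,\infty)$ is a \emph{boundary term} if
\begin{enumerate}[(i)]
\item $b(U_j)/|U_j|\to0$ for every strong F{\o}lner sequence $(U_j)$,
\item $b(E\setminus E')\le b(E)+b(E')$ for all $E,E'\in\cF(G)$.
\end{enumerate}
\end{Definition}

Condition (i) implies that
\begin{equation}\label{eq:beta}
\beta_m:=\sup_{E\in\cI_m}b(E)/|E|\longrightarrow0\qquad(m\to\infty),
\end{equation}
since any choice of sets $E_m\in\cI_m$ is a strong F{\o}lner sequence.

\begin{Definition}
A map $F:\cF(G)\to Z$ is \emph{bounded} with constant $C>0$ if $\|F(E)\|\le C|E|$ for all $E\in\cF(G)$. It is \emph{$b$-almost additive} if, for all pairwise disjoint $E_1,\dots,E_r\in\cF(G)$,
\[
\Big\|F\Big(\bigcup_iE_i\Big)-\sum_iF(E_i)\Big\|\le\sum_ib(E_i).
\]
\end{Definition}

\begin{Proposition}\label{prop:error}
Let $F$ be bounded with constant $C$ and $b$-almost additive. If $E_1,\dots,E_r$ are pairwise disjoint Borel subsets of $E\in\cF(G)$, then
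\[
\Big\|F(E)-\sum_iF(E_i)\Big\|\le C\Big(|E|-\sum_i|E_i|\Big)+b(E)+2\sum_ib(E_i).
\]
\end{Proposition}

\begin{proof}
The set $E_0:=E\setminus\bigcup_iE_i$ satisfies $\|F(E_0)\|\le C|E_0|$ and $b(E_0)\le b(E)+\sum_ib(E_i)$. Apply almost additivity to $E_0,E_1,\dots,E_r$.
\end{proof}

For $0<\varepsilon<1$, put $N(\varepsilon):=\lceil\log\varepsilon/\log(1-\varepsilon)\rceil$ and $\eta_i(\varepsilon):=\varepsilon(1-\varepsilon)^{N(\varepsilon)-i}$.

\begin{Theorem}[Mean ergodic theorem for set functions]\label{thm:main}
Let $(U_j)$ be a strong F{\o}lner sequence in $G$, let $\{T_g\}_{g\in G}$ be a uniformly bounded, weakly measurable action on a Banach space $Z$, and let $b$ be a boundary term. Let $F:\cF(G)\to Z$ be bounded and $b$-almost additive. Assume for all $Q\in\cF(G)$ that $T_gF(Q)=F(Qg^{-1})$ for every $g\in G$, and that $\co\{F(Qg)\mid g\in G\}$ is relatively weakly compact. Then the following hold, with all limits taken in the norm of $Z$.
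\begin{enumerate}[(A)]
\item For each $Q\in\cF(G)$, the limit
\[
S(Q):=\lim_{j\to\infty}|U_j|^{-1}\int_{U_j}F(Qg)\,dg
\]
exists.
\item The limit $\overline F:=\lim_{j\to\infty}F(U_j)/|U_j|$ exists and does not depend on $(U_j)$. Moreover, let $(S_n)$ be a strong F{\o}lner sequence, and choose any sets $Q_i^\varepsilon\in\{S_n\mid n\ge i\}$ for $\varepsilon>0$ small and $1\le i\le N(\varepsilon)$. Then
\[
\overline F=\lim_{\varepsilon\to0}\sum_{i=1}^{N(\varepsilon)}\eta_i(\varepsilon)\,\frac{S(Q_i^\varepsilon)}{|Q_i^\varepsilon|}.
\]
\item $T_g\overline F=\overline F$ for all $g\in G$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Since $F(Qg)=T_{g^{-1}}F(Q)$, claim (A) is Lemma~\ref{lem:met} for $z=F(Q)$. The lemma also shows that $S(Q)\in\overline{\co}\{F(Qg)\mid g\in G\}$.

Dividing $F$ and $b$ by $C$, we may assume that $C=1$. Write $f(E):=F(E)/|E|$ for $|E|>0$, so that $\|f(E)\|\le1$, and put
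\[
d_m:=\sup_{U,V\in\cI_m}\|f(U)-f(V)\|.
\]
These numbers decrease to some $d\in[0,2]$. We show in four steps that $d=0$. This is clear for compact $G$, so let $G$ be non-compact and suppose that $d>0$.

\medskip
\noindent\emph{Step 1: the parameters.}
Put $\theta:=d/52$. By \eqref{eq:beta}, we can fix an integer $l\ge1/\theta$ with $\beta_l\le\theta$. Set $\delta:=1/(4l)$, so that $4\delta\le\theta$. Now let $m\ge l$ be any integer with $\beta_m\le\theta\delta^2$. Take $Q$ from Lemma~\ref{lem:tiling} and put $s:=S(Q)/|Q|$. Choose $k\ge m$ so large that Lemma~\ref{lem:tiling} applies and that, by Lemma~\ref{lem:met},
\begin{equation}\label{eq:avg}
\|A_Uf(Q)-s\|\le\theta\qquad(U\in\cI_k).
\end{equation}

\noindent\emph{Step 2: the centers.}
Let $U,V\in\cI_k$. Choose $\varphi\in Z^*$ with $\|\varphi\|\le1$ and $\varphi(f(U)-f(V))=\|f(U)-f(V)\|$. Then $\varphi(f(U)-s)+\varphi(s-f(V))\le d_m$. Replacing $(U,V,\varphi)$ by $(V,U,-\varphi)$ interchanges the two summands, so we may assume that
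\begin{equation}\label{eq:half}
\varphi(s-f(V))\le d_m/2.
\end{equation}
The Borel function $u(g):=1+\varphi(f(Qg))$ takes values in $[0,2]$. Let $\bar u$ be its mean over $U$, and put $B:=\{g\in U\mid u(g)\le\bar u+3\theta\}$. By Markov's inequality and since $\theta\le1/3$,
\[
\frac{|U\setminus B|}{|U|}\le\frac{\bar u}{\bar u+3\theta}\le\frac{2}{2+3\theta}\le1-\theta.
\]
Hence $|B|\ge|U|/l$. As $\bar u=1+\varphi(A_Uf(Q))$, it follows from \eqref{eq:avg} and \eqref{eq:half} that
\begin{equation}\label{eq:good}
\varphi\big(f(Qg)-f(V)\big)\le d_m/2+4\theta\qquad(g\in B).
\end{equation}

\noindent\emph{Step 3: splitting $U$.}
Apply Lemma~\ref{lem:tiling} to $U$ and $B$, and recall that $n|Q|=t|U|$. The sets $P_i$ and $Qg_i$ lie in $\cI_l$, so $b(P_i),\,b(Qg_i)\le\theta|Q|$. The sets $U$ and $R$ lie in $\cI_m$, so $b(U),\,b(R)\le\theta\delta^2|U|\le\theta t|U|$. By (ii) and (iii) of the lemma, the part of $U$ outside $R\cup\bigcup_iP_i$ has measure at most $2\delta t|U|$. Using Proposition~\ref{prop:error} for the first two lines and (iii) for the third, we obtain
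\begin{align*}
\Big\|F(U)-F(R)-\sum_iF(P_i)\Big\|&\le(2\delta+5\theta)\,t|U|,\\
\sum_i\|F(Qg_i)-F(P_i)\|&\le(\delta+3\theta)\,t|U|,\\
\big\|F(R)-(1-t)|U|\,f(R)\big\|&\le\delta\,t|U|.
\end{align*}
Adding up and dividing by $|U|$ gives
\begin{equation}\label{eq:split}
\Big\|f(U)-(1-t)f(R)-\frac tn\sum_{i=1}^nf(Qg_i)\Big\|\le9\theta t.
\end{equation}

\noindent\emph{Step 4: the contraction.}
Both $R$ and $V$ belong to $\cI_m$, and all $g_i$ lie in $B$. So \eqref{eq:split} and \eqref{eq:good} yield
\begin{align*}
\|f(U)-f(V)\|=\varphi\big(f(U)-f(V)\big)&\le(1-t)\,d_m+t\,(d_m/2+4\theta)+9\theta t\\
&=d_m-t\,(d_m/2-13\theta)\ \le\ d_m-\delta^2d/4.
\end{align*}
Taking the supremum over $U,V\in\cI_k$, we get $d\le d_k\le d_m-\delta^2d/4$. Since $\delta$ does not depend on $m$, letting $m\to\infty$ gives a contradiction. Thus $d=0$.

\medskip
By completeness of $Z$, there is $\overline F\in Z$ with $\|\overline F\|\le1$ and
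\begin{equation}\label{eq:limit}
\|f(E)-\overline F\|\le d_m\qquad(m\in\NN,\ E\in\cI_m).
\end{equation}
Hence $f$ converges to $\overline F$ along every strong F{\o}lner sequence. This is the first part of (B). It also proves (C), because $T_gf(U_j)=f(U_jg^{-1})$ and $(U_jg^{-1})$ is a strong F{\o}lner sequence.

Finally, let $E\in\cI_m$. All right translates of $E$ satisfy \eqref{eq:limit}, and $S(E)/|E|$ lies in the closed convex hull of the $f(Eg)$. Therefore $\|S(E)/|E|-\overline F\|\le d_m$. Choose $r$ such that $S_n\in\cI_m$ for all $n>r$. The weights $\eta_i(\varepsilon)$ are at most $\varepsilon$, and their sum is $1-(1-\varepsilon)^{N(\varepsilon)}\in[1-\varepsilon,1]$. Treating the indices $i\le r$ and $i>r$ separately, we find
\[
\Big\|\sum_{i=1}^{N(\varepsilon)}\eta_i(\varepsilon)\,\frac{S(Q_i^\varepsilon)}{|Q_i^\varepsilon|}-\overline F\Big\|\le2r\varepsilon+d_m+\varepsilon.
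\]
Letting $\varepsilon\to0$ and then $m\to\infty$ completes the proof of (B).
\end{proof}

\begin{Remark}
Theorem~\ref{thm:main} contains \cite[Theorem~5.7]{Pog13}. There, $b$ is also required to be translation invariant, subadditive under unions and intersections, and tiling-admissible. Further, the $Q_i^\varepsilon$ are the basis sets of an $\varepsilon$-quasi tiling. By \cite[Definition~3.3]{Pog13}, such sets satisfy $Q_i^\varepsilon\in\{S_n\mid n\ge i\}$ for a nested strong F{\o}lner sequence $(S_n)$, and this is the only property of them that we use.

As in the original proof, $(S_n)$ is kept fixed while $\varepsilon\to0$. The formula would fail otherwise. Indeed, on $\ZZ$ one could then take every basis set to be $\{0,1\}$. If $F(E)$ counts the pairs of neighbours in $E$, then $\overline F=1$, whereas $S(\{0,1\})/2=1/2$.
\end{Remark}

\end{document}
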